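\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}

\title{Sums of small-bias distributions,\\ with and without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derksen, Ivanov, Lee, and Viola showed that a small-bias distribution can fail to fool thresholds and small-space algorithms, even after noise is added. They also proved that their examples stop working once two copies are xor-ed. We extend their lower bound, with a logarithmic loss in the exponent, to the xor of $t$ independent copies, for every constant $t$ and beyond. This gives a negative answer to a question of Reingold and Vadhan. We construct distributions on $n$ bits with
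\begin{itemize}
\item bias $n^{-k}$, whose $t$-fold xor plus noise of retention rate $\rho$ has a tail that exceeds the uniform one by $(\rho/2tk)^{O(tk)}$. As a consequence, for constant $\rho$, bias $n^{-\Omega(\log n/(t\log\log n))}$ does not suffice against one-way logspace. This is tight up to the factor $\log\log n$.
\item bias $2^{-\Omega(n)}$, whose two-fold xor always has weight divisible by $3$. The previous counterexample for this test had bias $n^{-\Omega(1)}$, and ours is optimal up to the constant in the exponent.
\item bias $\exp(-n^{\Omega(1/(t\alpha(n)))})$, whose $t$-fold xor always has weight divisible by $3$. Here $\alpha$ is the inverse Ackermann function.
\end{itemize}
\end{abstract}

\thispagestyle{empty}
\newpage

\section{Introduction}

For $x\in\pmo^n$ and $S\subseteq[n]$ write $x^S:=\prod_{i\in S}x_i$. We call a distribution $D$ on $\pmo^n$ \emph{$\eps$-biased} when $|\E[D^S]|\le\eps$ for all nonempty $S$, and \emph{$k$-wise uniform} when $\E[D^S]=0$ whenever $1\le|S|\le k$. Small-bias distributions can be generated from $O(\log(n/\eps))$ random bits \cite{NN93,AGHP92}, and many pseudorandom generators are assembled from them. This paper concerns two standard ways of making them stronger: xor-ing independent copies, and adding noise.

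\begin{definition}
We write $x\cdot y$ for the coordinate-wise product, which is xor in $\pmo$ notation. The \emph{$t$-fold xor} $D^{*t}$ is the product of $t$ independent samples from $D$. For $\rho\in[0,1]$, the \emph{noise} $N_\rho$ consists of $n$ independent $\pmo$-valued bits of mean $\rho$. In particular $D\cdot N_1=D$.
\end{definition}

Following \cite{DILV-I}, we let $U$ be uniform on $\pmo^n$, we write $1^\top x:=\sum_i x_i$ and $B:=1^\top U$, and we use $c$ for positive constants that may change from one occurrence to the next. A subscript on $c$ lists the parameters it may depend on. Logarithms are in base $2$.

The xor of $d$ small-bias distributions fools polynomials of degree $d$ over $\F_2$ \cite{BV10,Vio09}. Reingold and Vadhan asked whether xor-ing also suffices against small space (see \cite{MZ09,LV17}). We allow any constant number of copies.

\begin{question}\label{q:RV}
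Is there a constant $t$ such that the xor of $t$ independent $1/\poly(n)$-biased distributions fools read-once branching programs of polynomial width?
\end{question}

A positive answer would give a generator with seed length $c\log n$, in place of Nisan's $c\log^2n$ \cite{Nis92}. Noise enters through the paradigm of Ajtai and Wigderson \cite{AW89}, which Forbes and Kelley \cite{FK18} used to fool branching programs that read their input in any order. One may combine the two paradigms.

\begin{question}\label{q:noise}
Does the xor of a constant number of $1/\poly(n)$-biased distributions, with noise added, fool read-once branching programs? Does it at least fool thresholds with error $1/\poly(n)$?
\end{question}

\paragraph{One copy plus noise.}
For a single copy the answer is no. The main theorem of Derksen, Ivanov, Lee, and Viola \cite{DILV-I} gives a $(ck/n)^k$-biased distribution $D$ with
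\begin{equation}\label{eq:DILV}
\Pr\bigl[1^\top(D\cdot N_\rho)\ge2\sqrt{kn}\bigr]\ge\Pr\bigl[B\ge2\sqrt{kn}\bigr]+(c\rho)^{2k}.
\end{equation}
Building on O'Donnell and Zhao \cite{OZ18}, they also separate $D\cdot N_\rho$ from all $2k$-wise uniform distributions by a symmetric test. The sequel \cite{DILV-II} covers other thresholds and gives further proofs. The examples in both works are symmetric distributions, and this prevents them from surviving a xor: it is shown in \cite{DILV-I} that the xor of two symmetric $n^{-20k}$-biased distributions is $c_kn^{-0.3k}$-close to uniform.

\paragraph{Two or more copies.}
Here much less was known. Meka and Zuckerman \cite{MZ09} gave a distribution of constant bias whose two-fold xor is distinguished from uniform by a sum modulo $3$. Lee and Viola \cite{LV17} lowered the bias to $n^{-\Omega(1)}$. They also reached bias $n^{-a}$ for any constant $a$, but with a distinguisher of width $n^{O(a)}$, which leaves Question~\ref{q:RV} open. Counterexamples with exponentially small bias were known for much stronger tests, such as $\mathrm{NC}^2$ and polynomial-size circuits \cite{BDVY13,LV17}. More recently, Hoza and Lv \cite{HL25} studied the xor of copies of a different generator. We are not aware of an earlier counterexample with superpolynomially small bias for branching programs of polynomial width, even for two copies and no noise.

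\subsection{Our results}

We answer Questions~\ref{q:RV} and~\ref{q:noise} in the negative. Our first theorem extends both separations of \cite{DILV-I} from one copy to $t$ copies.

\begin{theorem}\label{thm:main}
For all integers $n\ge4$ and $k\ge1$ there is an $n^{-k}$-biased distribution $D$ on $\pmo^n$ with the following property. Given an integer $t\ge1$ and $\rho\in(0,1]$, let
\[
r:=t(k+1),\qquad L:=\bigl\lceil\log(16r/\rho^2)\bigr\rceil,\qquad \eta:=\frac{\rho^2}{100\,rL}.
\]
If $n\ge\eta^{-t}$, then:
\begin{enumerate}
\item[(i)] there is a threshold $0<\theta\le2\sqrt{rLn}$ such that
\[
\Pr\bigl[1^\top(D^{*t}\cdot N_\rho)\ge\theta\bigr]\ge\Pr[B\ge\theta]+\eta^{r};
\]
\item[(ii)] there is a symmetric $f\colon\pmo^n\to[0,1]$ such that, for every $(2rL)$-wise uniform distribution $D'$,
\[
\E[f(D^{*t}\cdot N_\rho)]\ge\E[f(D')]+2\eta^r .
\]
\end{enumerate}
\end{theorem}

The distribution is explicit and does not depend on $t$ or $\rho$: it is a random word in the dual of a random Goppa code. For fixed $t$, $k$, and $\rho$ the advantage is a constant independent of $n$, whereas for the xor of symmetric distributions it is polynomially small.

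To gauge the advantage, note that $D^{*t}$ is $n^{-tk}$-biased. By \cite{DILV-I}, bias $(cj/n)^{4j}$ plus noise fools symmetric tests with error $c(e\rho)^{j/2}$. So for large $r$ no example can have advantage above $(c\rho)^{cr}$, while ours has advantage at least $(\rho/r)^{cr}$. When $\rho\le1/r$ these agree up to the constant in the exponent. For constant $\rho$ we lose a factor $\log r$ in the exponent; in particular, for $t=1$ the bound \eqref{eq:DILV} remains the better one. We do not know whether this loss is necessary for $t\ge2$.

\paragraph{One-way small space.}
The block amplification of \cite{DILV-I} turns Theorem~\ref{thm:main} into a distinguisher with advantage close to $1$.

\begin{corollary}\label{cor:space}
Let $n$ be large, let $\rho\in(0,1]$, and put $K:=c\log n/\log\bigl((\log n)/\rho\bigr)$. For every $t\le K/2$ there are an $n^{-cK/t}$-biased distribution $D$ on $\pmo^n$ and a read-once branching program $T$ of width $4n$ such that
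\[
\E[T(D^{*t}\cdot N_\rho)]-\E[T(U)]\ge0.99 .
\]
The program $T$ computes a threshold of thresholds.
\end{corollary}

\begin{proof}
Let $m:=\lfloor\sqrt n\rfloor$ and $k:=\lfloor K/t\rfloor-1$, so that $k\ge K/(3t)$. Fill $m$ disjoint blocks of $m$ bits with independent samples of the distribution of Theorem~\ref{thm:main}, and make the remaining bits uniform. The bias is at most $m^{-k}\le n^{-cK/t}$.

We have $r\le K\le\log n$, and hence $\log(1/\eta)\le c\log((\log n)/\rho)$. If the constant in $K$ is small enough, this gives $\eta^r\ge m^{-1/4}$. In particular $m\ge\eta^{-t}$, so the theorem applies to each block. Let $p$ be the probability that a uniform block has sum at least $\theta$. The test $T$ accepts when at least $m(p+\eta^r/2)$ blocks have sum at least $\theta$. The blocks are independent under both distributions, so by Hoeffding's inequality $T$ errs with probability at most $e^{-\sqrt m/2}$ on each. It needs two counters, each with $m+1$ values.
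\end{proof}

In the other direction, \cite{FK18} implies that for $\rho\le1/2$ bias $n^{-(c/t)\log n/\log(1/\rho)}$ is enough. Thus Corollary~\ref{cor:space} is tight up to the constant in the exponent for $\rho\le1/\log n$, and up to a factor $\log\log n$ for constant $\rho\le 1/2$.

The corollary also limits generators that xor a growing number $t$ of small-bias distributions and whose analysis uses only the bias. If $t\le K/2$, each copy needs $c(K/t)\log n$ random bits. If $t>K/2$, each copy still needs $c\log n$ bits. In both cases, for constant $\rho$, the total seed length is at least $c\log^2n/\log\log n$.

\paragraph{Two copies without noise.}
In the absence of noise we obtain far smaller bias, against a far simpler test. The test checks whether $1^\top x\equiv0\pmod3$. When $3$ divides $n$, this says that the Hamming weight is a multiple of $3$. The test is symmetric, has a permutation branching program of width $3$, and accepts $U$ with probability $1/3+o(1)$.

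\begin{theorem}\label{thm:two}
For every large enough $n$ divisible by $12$ there is a $2^{-cn}$-biased distribution $D$ on $\pmo^n$ such that $1^\top D^{*2}\equiv0\pmod3$ with probability $1$.
\end{theorem}

This improves the bias $n^{-\Omega(1)}$ of \cite{LV17}. It is optimal up to the value of $c$, since by Parseval's identity the two-fold xor of a $2^{-n/3}$-biased distribution is $2^{-n/6}$-close to uniform.

\paragraph{Many copies without noise.}
The proof of Theorem~\ref{thm:two} is specific to two copies. A different construction works for more. Recall the Ackermann function, given by
\[
A(0,e)=e+1,\qquad A(j+1,0)=A(j,1),\qquad A(j+1,e+1)=A(j,A(j+1,e)).
\]
Let $\alpha(n)$ be the least $j\ge1$ with $A(j,1)\ge n$. This function grows more slowly than $\log^*n$.

\begin{theorem}\label{thm:many}
Let $n=3^M$ and $1\le t\le\sqrt M/(120\,\alpha(n))$. There is a distribution $D$ on $\pmo^n$ with bias at most $\exp\bigl(-n^{c/(t\alpha(n))}\bigr)$ such that $1^\top D^{*t}\equiv0\pmod3$ with probability $1$.
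\end{theorem}

So for every constant $t$, even bias $2^{-(\log n)^{100}}$ does not suffice against width $3$. In Theorems~\ref{thm:two} and~\ref{thm:many}, other lengths can be handled by appending uniform bits that the test ignores. It would be interesting to know whether bias $2^{-c_tn}$ is possible for $t\ge3$.

\subsection{Almost balanced polynomials}

The bits of the distribution in Theorem~\ref{thm:many} are computed by polynomials over $\F_3$, where we view $\pmo$ as $\F_3\setminus\{0\}$. A function $\F_3^s\to\pmo$ is never exactly balanced, because $3^s$ is odd. We need it to be balanced up to an extremely small error while having very low degree. Multiplying independent copies of a fixed function gives error exponentially small in the degree, which would only yield polynomial bias in Theorem~\ref{thm:many}. One can do much better.

\begin{lemma}\label{lem:balanced}
For every $j\ge0$ there are $s$ and a polynomial $G\colon\F_3^s\to\pmo$ over $\F_3$ of degree at most $4j+20$ such that, on a uniform input,
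\[
\bigl|\Pr[G=1]-\Pr[G=-1]\bigr|\le27^{-A(j,1)} .
\]
\end{lemma}

For comparison, Khodabandeh and Shinkar \cite{KS26} recently proved that over $\F_2$ the acceptance probability of a degree-$d$ polynomial is at distance at least some $\delta_d>0$ from $1/3$. The proof of Lemma~\ref{lem:balanced} is in Section~\ref{sec:balanced}.

\section{The xor plus noise is far from bounded uniformity}\label{sec:noise}

This section proves Theorem~\ref{thm:main}. There are $2r$-wise uniform linear codes with only about $n^r$ words. One of these words is the all-ones string, and it alone contributes about $1$ to the $2r$-th moment of $1^\top x/\sqrt n$. Since this moment equals the binomial one, the rest of the distribution has to compensate, and a bounded test can detect that.

A proper linear code has bias $1$. However, the duals of Goppa codes \cite{Gop70} form a large family of such codes in which the sum of members is again a member. Choosing the code at random makes the bias small, and the xor of several copies still lies in a small code.

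Some of the ingredients are known. Claims~\ref{claim:fourier} and~\ref{claim:bias} are the classical arguments for the distance of binary Goppa codes and for their meeting the Gilbert--Varshamov bound \cite[Chapter 12]{MS77}. A random irreducible polynomial also drives one of the small-bias constructions in \cite{AGHP92}. Linear codes were used for counterexamples in \cite{LV17}, where the code is fixed and the bias is reduced by noise. Truncated polynomials were used as tests in \cite{OZ18,DILV-I}.

Let $q$ be the power of $2$ with $n\le q<2n$, and fix distinct $a_1,\dots,a_n\in\F_q$. Let $d:=k+1\ge2$, and let $\mathcal G$ be the set of monic irreducible polynomials of degree $d$ in $\F_q[X]$. At most $2q^{d/2}$ elements of $\F_{q^d}$ have degree less than $d$ over $\F_q$. As $q\ge4$, this gives
\begin{equation}\label{eq:irred}
|\mathcal G|\ge\frac{q^d-2q^{d/2}}d\ge\frac{q^d}{2d}.
\end{equation}

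\begin{definition}
For $g\in\mathcal G$, the distribution $D_g$ is sampled as follows. Choose a uniform $\F_2$-linear map $\lambda\colon\F_q[X]/(g)\to\F_2$ and a uniform sign $\sigma\in\pmo$, and output
\[
x_i:=\sigma\cdot(-1)^{\lambda(1/(X-a_i))},\qquad i\in[n].
\]
The distribution $D$ is $D_g$ for a uniform $g\in\mathcal G$.
\end{definition}

The inverses exist because $g$ has no root in $\F_q$. The sign $\sigma$ only serves to make $D$ invariant under negation.

\begin{claim}\label{claim:fourier}
For every nonempty $S\subseteq[n]$ there is a nonzero $H_S\in\F_q[X]$ of degree less than $|S|/2$ such that $\E[D_g^S]=0$ for all $g\in\mathcal G$ that do not divide $H_S$.
\end{claim}

\begin{proof}
Let $F:=\prod_{i\in S}(X-a_i)$, so that $\sum_{i\in S}1/(X-a_i)=F'/F$. Averaging over $\lambda$ shows that $\E[D_g^S]=0$ unless $g$ divides $F'$. The roots of $F$ are simple, so $F'\ne0$. In characteristic $2$ a derivative has only monomials of even degree, and every element of $\F_q$ is a square. Hence $F'=H_S^2$ for a polynomial $H_S$ of degree at most $(|S|-1)/2$. An irreducible $g$ divides $F'$ if and only if it divides $H_S$.
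\end{proof}

\begin{claim}\label{claim:bias}
$D$ is $n^{-k}$-biased.
\end{claim}

\begin{proof}
At most $n/(2d)$ members of $\mathcal G$ divide $H_S$. By \eqref{eq:irred} they form a fraction at most $n/q^d\le n^{-k}$ of $\mathcal G$.
\end{proof}

\begin{claim}\label{claim:xor}
Let $g_1,\dots,g_t\in\mathcal G$ be distinct, let $r=td$, and let $Z$ be the product of independent samples from $D_{g_1},\dots,D_{g_t}$. Then $Z$ is $2r$-wise uniform and $\Pr[|1^\top Z|=n]\ge(2n)^{-r}$.
\end{claim}

\begin{proof}
Let $S$ be nonempty with $\E[Z^S]=\prod_j\E[D_{g_j}^S]\ne0$. Then $g_1\cdots g_t$ divides $H_S$, and so $r\le\deg H_S<|S|/2$. For the second assertion, all $t$ maps $\lambda$ are zero with probability $q^{-td}\ge(2n)^{-r}$, and in that case all coordinates of $Z$ are equal.
\end{proof}

\subsection{An atom forces a heavier tail}

From now on $r\ge2$, and $L$ and $\eta$ are as in Theorem~\ref{thm:main}. Put $\ell:=rL$ and $\tau:=2\sqrt\ell$. Consider the even polynomial
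\[
\phi(w):=w^{2r}-r\tau^{2r-2}w^2 .
\]
Its derivative is $2rw(w^{2r-2}-\tau^{2r-2})$. So $\phi$ decreases on $[0,\tau]$, from $0$ to $-(r-1)\tau^{2r}$, and it is increasing and convex on $[\tau,\infty)$. We split it as
\begin{equation}\label{eq:split}
\phi=\psi-(r-1)\tau^{2r}h,
\end{equation}
where
\[
h(w):=\frac{\phi(\min\{|w|,\tau\})}{\phi(\tau)},\qquad
\psi(w):=\bigl(\phi(w)-\phi(\tau)\bigr)\Id(|w|>\tau).
\]
The function $h$ increases from $0$ to $1$ as $|w|$ goes from $0$ to $\tau$, and then stays at $1$. The function $\psi$ is nonnegative and convex on $\R$, and satisfies $\psi(w)\le w^{2r}\Id(|w|>\tau)$. Our test is
\[
f(x):=h\bigl(1^\top x/\sqrt n\bigr).
\]

\begin{lemma}\label{lem:atom}
Suppose $n\ge1/\eta$. Let $Z$ be $2r$-wise uniform with $\Pr[|1^\top Z|=n]\ge(2n)^{-r}$, and let $D'$ be $2\ell$-wise uniform. Then
\[
\E[f(Z\cdot N_\rho)]-\E[f(D')]\ge2(4\eta)^r .
\]
\end{lemma}

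\begin{proof}
Let $W:=1^\top(Z\cdot N_\rho)/\sqrt n$ and $W':=1^\top D'/\sqrt n$. Both $Z\cdot N_\rho$ and $D'$ are $2r$-wise uniform, so $\E[\phi(W)]=\E[\phi(W')]$. By \eqref{eq:split},
\begin{equation}\label{eq:trade}
\E[h(W)]-\E[h(W')]=\frac{\E[\psi(W)]-\E[\psi(W')]}{(r-1)\tau^{2r}} .
\end{equation}

We first bound $\E[\psi(W)]$ from below. Given that $Z$ is one of the two constant strings, $W$ has mean $\pm\rho\sqrt n$. The assumption on $n$ gives $\rho^2n\ge4\tau^2$, and therefore
\[
\psi(\rho\sqrt n)\ge\phi(\rho\sqrt n)\ge(\rho^2n)^r\bigl(1-r4^{1-r}\bigr)\ge\tfrac12(\rho^2n)^r .
\]
Since $\psi$ is even, convex, and nonnegative, Jensen's inequality yields
\[
\E[\psi(W)]\ge(2n)^{-r}\psi(\rho\sqrt n)\ge\tfrac12(\rho^2/2)^r .
\]

Next we bound $\E[\psi(W')]$ from above. The $2\ell$-th moment of $W'$ equals that of $B/\sqrt n$, which is at most the Gaussian moment $1\cdot3\cdots(2\ell-1)\le\ell^\ell$. Also $4^L\ge L2^L\ge16rL/\rho^2$. Hence
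\[
\E[\psi(W')]\le\tau^{2r-2\ell}\ell^\ell=\Bigl(\frac{4rL}{4^L}\Bigr)^r\le(\rho^2/4)^r\le\tfrac14(\rho^2/2)^r .
\]
Using $8(r-1)\le3^r$, we conclude that \eqref{eq:trade} is at least
\[
\frac1{4(r-1)}\Bigl(\frac{\rho^2}{8rL}\Bigr)^r\ge2\Bigl(\frac{\rho^2}{24rL}\Bigr)^r\ge2(4\eta)^r. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The bias of $D$ is given by Claim~\ref{claim:bias}. Let $g_1,\dots,g_t$ be the polynomials chosen by the $t$ copies. By \eqref{eq:irred} and $n\ge\eta^{-t}$, two of them coincide with probability at most
\[
\binom t2\frac{2d}{q^d}\le\frac{r^2}{n^d}\le r^2\eta^r .
\]
Whenever they are distinct, Claim~\ref{claim:xor} lets us apply Lemma~\ref{lem:atom}. As $f$ takes values in $[0,1]$, every $2rL$-wise uniform $D'$ satisfies
\[
\E[f(D^{*t}\cdot N_\rho)]-\E[f(D')]\ge2(4\eta)^r-r^2\eta^r\ge2\eta^r .
\]
This proves (ii).

For (i), take $D'=U$. We have $h(w)=\int_0^\tau\Id(|w|\ge z)h'(z)\,dz$, and $h'$ is a probability density on $(0,\tau)$. By averaging, there is $\theta\in(0,\tau\sqrt n)$ with
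\[
\Pr\bigl[|1^\top(D^{*t}\cdot N_\rho)|\ge\theta\bigr]\ge\Pr\bigl[|B|\ge\theta\bigr]+2\eta^r .
\]
Both distributions are invariant under negation, so on each side the upper tail is half of the two-sided tail. \qed

\section{Two copies with exponentially small bias do not fool mod 3}\label{sec:two}

This section proves Theorem~\ref{thm:two}. We regard $\pmo^n$ as a subset of $\F_3^n$, so that $1^\top(x\cdot y)\bmod3$ is the inner product of $x$ and $y$. As in \cite{MZ09,LV17}, the support of $D$ will lie in a proper subspace of $\F_3^n$. Those works keep the dimension below $\sqrt n$, so that the pairwise products do not span $\F_3^n$. We use instead a self-dual code, in which all inner products vanish although the dimension is $n/2$. Because $\sqrt3<2$, a random such code contains exponentially many points of $\pmo^n$, and we show that these points form a small-bias set.

We rely on two known results. The first is the count of ternary self-dual codes. Let $\omega:=e^{2\pi i/3}$ and $\mu:=\sqrt3/2$, and note that $\mu^{10}<1/4$.

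\begin{fact}[\cite{Ple68}; see also {\cite[Chapter 19]{MS77}}]\label{fact:mass}
Let $4\mid n$, and let $V\subseteq\F_3^n$ be a subspace of dimension $\ell$ with $V\subseteq V^\perp$. The number of subspaces $C$ with $V\subseteq C=C^\perp$ is $\prod_{i=0}^{n/2-\ell-1}(3^i+1)$.
\end{fact}

\begin{fact}[Green \cite{Gre04}]\label{fact:green}
Let $P$ be a polynomial of degree at most $2$ over $\F_3$, and let $y$ be uniform in $\pmo^h$. Then $|\E[y_1\cdots y_h\,\omega^{P(y)}]|\le\mu^{\lceil h/2\rceil}$.
\end{fact}

Let $C$ be a uniformly random self-dual code in $\F_3^n$. By Fact~\ref{fact:mass}, a self-orthogonal subspace of dimension $\ell$ lies in $C$ with probability
\[
p_\ell:=\prod_{i=1}^{\ell}\frac1{3^{n/2-i}+1}\le3^{\ell^2}\cdot3^{-\ell n/2}.
\]
Define
\[
\Sigma_S:=\sum_{x\in C\cap\pmo^n}x^S\qquad\text{and}\qquad N:=2^n3^{-n/2}.
\]
Since $3\mid n$, each $x\in\pmo^n$ is orthogonal to itself, and so $\E[\Sigma_\varnothing]=2^np_1\ge N$. Our goal is to find $C$ for which $\Sigma_\varnothing\ge N/2$ and every other $|\Sigma_S|$ is exponentially smaller.

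\subsection{Bounding the moments}

Fix an even $h\le n/2$. For a subspace $R\subseteq\F_3^h$ and a quadratic form $Q$ on $\F_3^h$, and with $y$ uniform in $\pmo^h$, let
\[
u:=\E\bigl[y_1\cdots y_h\,\omega^{Q(y)}\Id(y\perp R)\bigr],\qquad v:=\E\bigl[\omega^{Q(y)}\Id(y\perp R)\bigr],
\]
and let
\[
T_S(R,Q):=3^{(n/2)\dim R}\,|u|^{|S|}\,|v|^{n-|S|}.
\]

\begin{claim}\label{claim:moment}
For every $S\subseteq[n]$ we have $\E[\Sigma_S^h]\le c_hN^h\max_{R,Q}T_S(R,Q)$.
\end{claim}

\begin{proof}
For a tuple $\mathbf x=(x^1,\dots,x^h)$ of points of $\pmo^n$, let $K(\mathbf x)\subseteq\F_3^h$ be the space of linear relations among them. The probability that they all lie in $C$ is $p_{h-\dim K(\mathbf x)}$ if all their inner products vanish, and is $0$ otherwise.

Define numbers $\kappa(R)$, recursively in $\dim R$, by requiring that $\sum_{R\subseteq K}\kappa(R)=p_{h-\dim K}$ for every subspace $K$ of $\F_3^h$. The number of subspaces depends only on $h$, so induction on the dimension gives
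\begin{equation}\label{eq:kappa}
|\kappa(R)|\le c_h3^{-(h-\dim R)n/2}.
\end{equation}

Let $y^i:=(x^1_i,\dots,x^h_i)$. Then $R\subseteq K(\mathbf x)$ if and only if $y^i\perp R$ for all $i$. Moreover, for a uniform quadratic form $Q=\sum_{a\le b}q_{ab}y_ay_b$, the average $\E_Q\prod_i\omega^{Q(y^i)}$ is the indicator that all the inner products $\langle x^a,x^b\rangle$ vanish. Therefore
\[
\Pr[x^1,\dots,x^h\in C]=\sum_R\kappa(R)\,\E_Q\prod_{i=1}^n\omega^{Q(y^i)}\Id(y^i\perp R).
\]
Multiply by $\prod_a(x^a)^S=\prod_{i\in S}y^i_1\cdots y^i_h$ and sum over $\mathbf x$. The sum factors over $i$, and we get
\[
\E[\Sigma_S^h]=2^{hn}\sum_R\kappa(R)\,\E_Q\bigl[u^{|S|}v^{n-|S|}\bigr].
\]
Now apply \eqref{eq:kappa}.
\end{proof}

\begin{claim}\label{claim:terms}
For all $S$, $R$, and $Q$ we have $T_S(R,Q)\le\mu^{n\dim R}$ and $|u|\le\mu^{h/2}$.
\end{claim}

\begin{proof}
A vector of $R^\perp$ is determined by some fixed set of $h-\dim R$ coordinates. Hence $\Pr[y\perp R]\le2^{-\dim R}$. This bounds both $|u|$ and $|v|$, and the first inequality follows. For the second, write $\Id(y\perp R)=\E_{w\in R}[\omega^{\langle w,y\rangle}]$ and apply Fact~\ref{fact:green} for each $w$.
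\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Call a nonempty set $S$ \emph{bad} if $|\Sigma_S|>2^{-n/10^4}N$. We consider the empty set, small sets, and large sets in turn.

\paragraph{The empty set.}
The two claims with $h=2$ give $\E[\Sigma_\varnothing^2]\le cN^2$. Since $\E[\Sigma_\varnothing]\ge N$, the Paley--Zygmund inequality shows that $\Sigma_\varnothing\ge N/2$ with probability at least an absolute constant.

\paragraph{Sets with $1\le|S|\le n/50$.}
Take $h=2$. If $R\ne0$ then $T_S\le\mu^n$ by Claim~\ref{claim:terms}. If $R=0$, write $Q(y)=a+by_1y_2$ on $\pmo^2$. When $b=0$ we have $u=0$ and hence $T_S=0$. When $b\ne0$ we have $|u|=\mu$ and $|v|=1/2$, and hence $T_S\le\mu^n$. It follows that $\E[\Sigma_S^2]\le cN^22^{-n/5}$.

The binary entropy of $1/50$ is below $0.15$, so there are at most $2^{0.15n}$ such sets. By Markov's inequality, one of them is bad with probability at most $c\,2^{(0.15+0.0002-0.2)n}=o(1)$.

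\paragraph{Sets with $|S|>n/50$.}
Take $h=5000$. If $\dim R\ge10$ then $T_S\le\mu^{10n}\le4^{-n}$. If $\dim R\le9$ then
\[
T_S\le3^{4.5n}\mu^{(h/2)(n/50)}=3^{4.5n}\mu^{50n}\le4^{4n}4^{-5n}=4^{-n}.
\]
So $\E[\Sigma_S^h]\le cN^h4^{-n}$. By Markov's inequality, one of these sets is bad with probability at most $2^n\cdot c\,2^{n/2}4^{-n}=o(1)$.

\medskip
For large $n$ there is thus a self-dual code $C$ with $\Sigma_\varnothing\ge N/2$ and no bad set. Let $D$ be uniform on $C\cap\pmo^n$. Its bias is at most $2\cdot2^{-n/10^4}$, and any two points of its support are orthogonal over $\F_3$. \qed

\section{Many copies do not fool mod 3}\label{sec:many}

This section proves Theorem~\ref{thm:many}, assuming Lemma~\ref{lem:balanced}. We index the $n=3^M$ coordinates by the points $i\in\F_3^M$. Every string in the support of $D$ will be the table of a low-degree polynomial. A product of $t$ such strings then has low degree too, and so it sums to zero. This is again an instance of the dimension approach of \cite{MZ09,LV17}; the work lies in making the bias small. We use one factor to handle small parities and another to handle large ones.

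Write $\alpha:=\alpha(n)$, and set
\[
a:=\Bigl\lfloor\frac M{60t\alpha}\Bigr\rfloor,\qquad m:=\lceil M/a\rceil .
\]
The bound on $t$ gives $a\ge\sqrt M$, and hence $m\le a$. Let $\mathcal P$ be the space of functions $\F_3^M\to\F_3$ of degree at most $4a$. We will use that a function of $b$ linear forms has degree at most $2b$. Let $G\colon\F_3^s\to\pmo$ be given by Lemma~\ref{lem:balanced} with $j=\alpha$. Its degree is at most $24\alpha$, and its mean is at most $27^{-n}$ in absolute value.

\begin{definition}
To sample $D$, choose independent uniform $Q_0,Q_1,\dots,Q_s\in\mathcal P$ and output
\[
x_i:=\bigl(1+Q_0(i)^2\bigr)\cdot G\bigl(Q_1(i),\dots,Q_s(i)\bigr),\qquad i\in\F_3^M .
\]
\end{definition}

Over $\F_3$, the value $1+z^2$ is $1$ for $z=0$ and $-1$ otherwise, so $x\in\pmo^n$. In the expectations below we regard both factors as real signs.

\begin{claim}\label{claim:zero}
$1^\top D^{*t}\equiv0\pmod3$ with probability $1$.
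\end{claim}

\begin{proof}
As a function of $i$, each sample has degree at most $(24\alpha+2)\cdot4a\le104\alpha a$. The product of $t$ samples has degree at most $104t\alpha a<2M$. In each of its monomials some variable has exponent $0$ or $1$, and summing over that variable gives $0$.
\end{proof}

\subsection{Small parities}

\begin{claim}\label{claim:small}
If $1\le|S|\le3^a$ then $\bigl|\E\prod_{i\in S}G(Q_1(i),\dots,Q_s(i))\bigr|\le27^{-n}$.
\end{claim}

\begin{proof}
Fix $i_0\in S$. A uniform linear map $h\colon\F_3^M\to\F_3^a$ has $h(i)=h(i_0)$ for some other $i\in S$ with probability at most $(|S|-1)3^{-a}<1$. Choose $h$ for which this does not happen. Then $\Id(h(i)=h(i_0))$ belongs to $\mathcal P$, and on $S$ it is the indicator of $i_0$. So every function on $S$ extends to a member of $\mathcal P$. Consequently the values $Q_j(i)$, for $j\in[s]$ and $i\in S$, are independent and uniform, and the expectation equals $\E[G]^{|S|}$.
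\end{proof}

\subsection{Large parities}

For large sets we pass to the field $\F_4$, in which the parity becomes a sum. Let $\zeta$ generate $\F_4^*$, and let $\Tr(w):=w+w^2\in\F_2$. For $z\in\F_3$ we have
\begin{equation}\label{eq:trace}
1+z^2=(-1)^{\Tr(\zeta^z)} .
\end{equation}
We need the following version of the Schwartz--Zippel lemma.

\begin{fact}\label{fact:SZ}
Let $W$ be a nonzero polynomial over $\F_4$ in $m$ disjoint groups of variables, such that each monomial is a product of exactly one variable from each group. If the variables are independent and uniform in $\F_4^*$, then $\Pr[W\ne0]\ge(2/3)^m$.
\end{fact}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $W=\sum_bY_bW_b$, where the $Y_b$ are the variables of the last group. Some $W_b$ is a nonzero polynomial, and it takes a nonzero value with probability at least $(2/3)^{m-1}$. In that event, once all the other variables are fixed, at most one of the three values of $Y_b$ makes $W$ vanish.
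\end{proof}

\begin{claim}\label{claim:large}
If $|S|\ge3^a$ then $\bigl|\E\prod_{i\in S}(1+Q_0(i)^2)\bigr|\le\exp(-2^{a-1})$.
\end{claim}

\begin{proof}
Take $3^a$ points of $S$. Under a uniform linear map $h\colon\F_3^M\to\F_3^a$, the expected number of colliding pairs among them is less than $3^a/2$. We can therefore fix $h$ with $|h(S)|\ge3^a/2$. For $v\in h(S)$ let $S_v:=S\cap h^{-1}(v)$.

Split each $i\in\F_3^M$ into $m$ pieces $i_1,\dots,i_m$ of at most $a$ coordinates each. Define
\[
R(i):=r_{h(i)}+\sum_{j=1}^mr_{h(i),j,i_j},
\]
where all the entries $r_v$ and $r_{v,j,b}$ are independent and uniform in $\F_3$. Each summand is a function of at most $2a$ linear forms, so $R\in\mathcal P$. Thus $Q_0+R$ has the same distribution as $Q_0$. It suffices to prove the bound for $Q_0+R$, with $Q_0$ fixed and only $R$ random.

The restrictions of $R$ to the different sets $S_v$ are independent, so the expectation is a product over $v\in h(S)$. By \eqref{eq:trace}, the factor for $v$ is the expectation of $(-1)^{\Tr(\zeta^{r_v}W_v)}$, where
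\[
W_v:=\sum_{i\in S_v}\zeta^{Q_0(i)}\prod_{j=1}^m\zeta^{r_{v,j,i_j}} .
\]
View $W_v$ as a polynomial in the variables $\zeta^{r_{v,j,b}}$, grouped by $j$. Different points $i$ give different monomials, so Fact~\ref{fact:SZ} shows that $\pi_v:=\Pr[W_v\ne0]\ge(2/3)^m$.

Averaging over $r_v$ gives $1$ if $W_v=0$ and $-1/3$ otherwise. So the factor for $v$ equals $1-\frac43\pi_v$, and its absolute value is at most $1-(2/3)^m$. Since $m\le a$, the product of the factors has absolute value at most
\[
\exp\bigl(-\tfrac12\,3^a(2/3)^m\bigr)\le\exp(-2^{a-1}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The two factors in the definition of $D$ are independent. Hence $\E[D^S]$ is the product of the expectations in Claims~\ref{claim:small} and~\ref{claim:large}, each of which has absolute value at most $1$. For every nonempty $S$ one of the two claims applies, so the bias is at most $\exp(-2^{a-1})$. Finally $a-1\ge cM/(t\alpha)$, which gives $2^{a-1}\ge n^{c/(t\alpha)}$. The statement about the sum is Claim~\ref{claim:zero}.
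\end{proof}

\section{Constructing almost balanced polynomials}\label{sec:balanced}

It remains to prove Lemma~\ref{lem:balanced}. Let $\Gamma_d$ be the set of real numbers of the form $\E[\omega^P]$, where $P$ is a polynomial over $\F_3$ of degree at most $d$, in any number of variables, evaluated on a uniform input. If $\E[\omega^P]=\gamma$ is real, then $\Pr[P=0]=(1+2\gamma)/3$. So our task is to approximate $1/4$ by an element of $\Gamma_d$.

\begin{fact}\label{fact:closure}
\begin{enumerate}
\item[(1)] $0,1\in\Gamma_1$ and $\pm1/3\in\Gamma_2$.
\item[(2)] $\Gamma_d$ is closed under products.
\item[(3)] The average of $3^b$ elements of $\Gamma_d$, with repetitions allowed, lies in $\Gamma_{d+2b}$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1) use the polynomials $z_1$, $0$, $z_1z_2$, and $z_1^2+z_2^2$. For (2) add polynomials on disjoint sets of variables. For (3) use $\sum_{v\in\F_3^b}\Id(z=v)P_v$, where $z\in\F_3^b$ consists of new variables.
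\end{proof}

The point is that products do not increase the degree. A number of size $3^{-s}$ can be approximated by a product with $s$ factors of the form $(1+\gamma)/3$, and each factor can correct the error left by the previous ones. Thus an increase of $2$ in the degree lets us iterate an approximation procedure many times, which is the recursion that defines the Ackermann function.

\begin{lemma}\label{lem:ack}
Let $j\ge0$ and $e\ge1$ be integers. For every real $y$ with $|y|\le27^{-e}$ there is $\gamma\in\Gamma_{2j+8}$ with $|y-\gamma|\le\frac12\cdot27^{-A(j,e)}$.
\end{lemma}

\begin{proof}
We use induction on $j$. The numbers $0$ and $\pm27^{-e}$ lie in $\Gamma_2$. Averaging $27$ of them shows that $\Gamma_8$ contains every multiple of $27^{-e-1}$ in $[-27^{-e},27^{-e}]$. This settles the case $j=0$.

Assume the statement for $j$ and all $e$, and let $0<|y|\le27^{-e}$. Choose the integer $s$ with $1/9<3^s|y|\le1/3$. Then $s\ge3e-1\ge e+1$. Let $\gamma_0$ be a multiple of $3^{-5}$ nearest to $3^sy$, so that $1/9\le|\gamma_0|\le1/3$. It is an average of $81$ numbers from $\{0,\pm1/3\}$, and so $\gamma_0\in\Gamma_{10}$. We can write
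\[
3^sy=\gamma_0(1+y_0)\qquad\text{with}\qquad|y_0|\le9\cdot\tfrac12\cdot3^{-5}<27^{-1}.
\]

Set $e_0:=1$ and $e_l:=A(j,e_{l-1})$. This sequence is increasing, and $e_l=A(j+1,l-1)$ for $l\ge1$. For $l=1,\dots,s$ we construct $\gamma_l$ and $y_l$ with $|y_l|\le27^{-e_l}$. Given $y_{l-1}$, the induction hypothesis provides $\gamma_l\in\Gamma_{2j+8}$ with $|y_{l-1}-\gamma_l|\le\frac12\cdot27^{-e_l}$. In particular $|\gamma_l|\le1/2$. Put
\[
y_l:=\frac{y_{l-1}-\gamma_l}{1+\gamma_l}.
\]
Then $|y_l|\le27^{-e_l}$ and $1+y_{l-1}=(1+\gamma_l)(1+y_l)$. Multiplying these identities gives
\[
y=\gamma\,(1+y_s),\qquad\text{where}\quad\gamma:=\gamma_0\prod_{l=1}^s\frac{0+1+\gamma_l}3 .
\]
By Fact~\ref{fact:closure} we have $\gamma\in\Gamma_{2j+10}$. Since $|\gamma|\le1/3$ and $e_s\ge e_{e+1}=A(j+1,e)$, we obtain $|y-\gamma|=|\gamma||y_s|\le\frac12\cdot27^{-A(j+1,e)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
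We have
\[
\frac14=\frac13\Bigl(\frac{10}{27}+\frac{10}{27}+\frac1{108}\Bigr).
\]
The number $10/27$ is an average of $27$ zeros and ones, so it lies in $\Gamma_7$. Apply Lemma~\ref{lem:ack} with $e=1$ and $y=1/108$, and then Fact~\ref{fact:closure}(3). This gives a polynomial $P$ of degree at most $2j+10$ such that $\gamma:=\E[\omega^P]$ is real and $|\gamma-1/4|\le\frac16\cdot27^{-A(j,1)}$. Let $G:=1+P^2$. It takes values in $\pmo$, has degree at most $4j+20$, and satisfies
\[
\bigl|\Pr[G=1]-\Pr[G=-1]\bigr|=\bigl|2\Pr[P=0]-1\bigr|=\frac{|4\gamma-1|}3\le27^{-A(j,1)}. \qedhere
\]
\end{proof}

\end{document}
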